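\documentclass[twoside,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{\sc Theorem}
\newtheorem{lem}[equation]{\sc Lemma}
\newtheorem{prop}[equation]{\sc Proposition}
\newtheoremstyle{notation}{3pt}{3pt}{}{}{\itshape}{:}{.5em}{\thmname{#1}}
\theoremstyle{notation}
\newtheorem{defin}{\it Definition}
\newtheorem{ex}{\it Example}
\makeatletter
\renewcommand{\@seccntformat}[1]{\csname the#1\endcsname. }
\makeatother

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CS}{\mathcal S}
\newcommand{\CF}{\mathcal F}
\newcommand{\Vabc}{V_{\alpha,\gamma}^\beta}
\newcommand{\homleq}{\leq_{\rm hom}}
\newcommand{\extleq}{\leq_{\rm ext}}
\newcommand{\degleq}{\leq_{\rm deg}}
\newcommand{\moveleq}{\leq_{\rm move}}

\begin{document}
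\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\thispagestyle{empty}

\begin{center}
{\large\bf Degenerations for Invariant Subspaces of Linear Operators\\[1ex]
Beyond Arc Diagrams}

\bigskip\bigskip
\parbox{10cm}{\footnotesize{\bf Abstract:}
We determine all Jordan types $\alpha$ for which the extension, degeneration and hom orders agree on invariant subspaces of type $\alpha$, whatever the ambient nilpotent operator and the quotient may be. They are the hooks, the partition $(3,3)$, and the partitions with $\alpha_1\leq3$ and $\alpha_2\leq 2$. If instead the nilpotency indices of the subspace and of the ambient space are bounded, then any two of the orders agree exactly in the representation finite cases. We also compute the dimensions of the orbits for all Jordan types.}

\medskip\parbox{10cm}{\footnotesize{\bf MSC 2020:}
Primary: 14L30, 16G20. Secondary: 16G60, 16G70, 47A15}

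\medskip\parbox{10cm}{\footnotesize{\bf Key words:}
degenerations, partial orders, nilpotent operators, invariant subspaces, Spaltenstein varieties}
\end{center}

\section{Introduction}

Kosakowska and Schmidmeier \cite{ks} proved that degenerations of invariant subspaces are given by moves on arc diagrams, provided the operator has square zero on the subspace. We determine exactly how far this hypothesis can be relaxed, and we describe the degeneration order in the larger range.

\subsection{Four orders for invariant subspaces}

Throughout, $k$ is an algebraically closed field. For a partition $\alpha$, with conjugate $\bar\alpha$, put $N_\alpha=\bigoplus_i k[T]/(T^{\alpha_i})$. The pairs $(U\subset V)$ consisting of a finite dimensional nilpotent $k[T]$-module $V$ and a submodule $U$ form a category $\CS$. A pair has {\it type} $(\alpha,\beta,\gamma)$ if $U\cong N_\alpha$, $V\cong N_\beta$ and $V/U\cong N_\gamma$. The isomorphism classes of this type correspond to the orbits $G_f$ of $\Aut N_\alpha\times\Aut N_\beta$ on the variety $\Vabc$ of monomorphisms $f:N_\alpha\to N_\beta$ with cokernel isomorphic to $N_\gamma$.

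We write $[X,Y]=\dim_k\Hom(X,Y)$. Let $Y$ and $Z$ have the same type.
\begin{itemize}
\item $Y\homleq Z$ means that $[X,Y]\leq[X,Z]$ for all $X$.
\item $Y\degleq Z$ means that the orbit of $Z$ lies in the closure of the orbit of $Y$.
\item $Y\extleq Z$ means that there is a chain $Y\cong M_0,\ldots,M_s\cong Z$ in which each $M_{i-1}$ is the middle term of a short exact sequence whose end terms have sum $M_i$.
\item $Y\moveleq Z$ means that $Y$ is obtained from $Z$ by a sequence of moves. A {\it move} replaces a summand $Z_1\oplus Z_2$, with $Z_1$ and $Z_2$ indecomposable, by the middle term of a nonsplit sequence $0\to Z_1\to W\to Z_2\to0$, without changing the type.
\end{itemize}
One always has \cite{bongartz,riedtmann}
\begin{equation}\label{eq-implications}
\moveleq\quad\Longrightarrow\quad\extleq\quad\Longrightarrow\quad\degleq\quad\Longrightarrow\quad\homleq .
\end{equation}
The arc moves in \cite{ks} are moves in our sense, and the main result there implies that the four orders agree if $\alpha_1\leq2$. Three questions arise.
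\begin{itemize}
\item[Q1:] For which $\alpha$ do the orders agree for all $\beta$ and $\gamma$?
\item[Q2:] For which $m$, $n$ do they agree whenever $\alpha_1\leq m$ and $\beta_1\leq n$?
\item[Q3:] Which numerical conditions replace the arc diagrams?
\end{itemize}

\subsection{From embeddings to filtrations}

For $Y=(U\subset V)$, let $\Phi Y$ be the module $U$ together with the filtration $U(i)=U\cap T^iV$. For $0\leq p<q$ we put
\begin{align*}
r_{pq}&=\dim\{u\in U(p):Tu\in U(q),\ T^2u=0\},\\
s_{pq}&=\dim\big(U(q)+TU(p)+T^2U\big).
\end{align*}
If $\alpha=(m,1,\ldots,1)$ is a {\it hook,} we attach to $Y$ the {\it intervals} $[a_i,b_i]$, where $1\leq i<m$ and
$$a_i=\max\{j:TU(j)\supset T^iU\},\qquad b_i=\max\{j:U(j)\supset T^iU\}.$$
For $m=2$, the only interval is the arc in the diagram of $Y$, up to a shift of the labels by one.

\subsection{Main results}

The first theorem answers Q1.

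\begin{thm}\label{thm-first}
The following are equivalent for a partition $\alpha$.
\begin{enumerate}
\item The orders $\moveleq$, $\extleq$, $\degleq$, $\homleq$ agree on $\Vabc$ for all $\beta$, $\gamma$.
\item The orders $\extleq$ and $\degleq$ agree on $\Vabc$ for all $\beta$, $\gamma$.
\item $\alpha$ is a hook, or $\alpha_1\leq3$ and $\alpha_2\leq2$, or $\alpha=(3,3)$.
\end{enumerate}
\end{thm}

The third condition says that the Young diagram of $\alpha$ contains neither $(4,2)$ nor $(3,3,1)$. The answer to Q2 also settles when $\degleq$ and $\homleq$ agree.

\begin{thm}\label{thm-second}
Let $1\leq m\leq n$, and consider all the varieties $\Vabc$ with $\alpha_1\leq m$ and $\beta_1\leq n$. The following are equivalent.
\begin{enumerate}
\item The four orders agree on each of them.
\item The orders $\extleq$ and $\degleq$ agree on each of them.
\item The orders $\degleq$ and $\homleq$ agree on each of them.
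\item $m\leq2$, or $n\leq5$, or $(m,n)=(3,6)$.
\end{enumerate}
\end{thm}

Regarding Q3, the two infinite series in Theorem~\ref{thm-first} have the following descriptions.

\begin{thm}\label{thm-third}
Let $Y,Z\in\Vabc$.
\begin{enumerate}
\item If $\alpha$ is a hook, then $Y\degleq Z$ if and only if each interval $[a_i,b_i]$ of $Y$ is contained in the corresponding interval of $Z$.
\item If $\alpha_1\leq3$ and $\alpha_2\leq2$, then $Y\degleq Z$ if and only if $r_{pq}(Y)\leq r_{pq}(Z)$ and $s_{pq}(Y)\geq s_{pq}(Z)$ for all $0\leq p<q\leq\beta_1$.
\end{enumerate}
\end{thm}

\begin{ex}
Let $\alpha=(3,1)$ and suppose $\dim U(i)=4-i$ for $i\leq4$. There are five possible pairs of intervals, and they are ordered as follows.
$$[0,1][1,2]\;<\;[0,1][1,3]\;>\;[0,1][2,3]\;<\;[0,2][2,3]\;>\;[1,2][2,3]$$
\end{ex}

The dimension formula in \cite{ks} extends to all $\alpha$. Let $x(Y)$ be half the dimension of the space of those self-extensions of $\Phi Y$ which are exact on each step of the filtration and split over $k[T]$ (Section~\ref{sec-extensions}). Put $n(\lambda)=\sum_i(i-1)\lambda_i$.

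\begin{thm}\label{thm-dimension}
For arbitrary partitions $\alpha,\beta,\gamma$, the orbit of $Y\in\Vabc$ has dimension
$$\big(n(\beta)-n(\alpha)-n(\gamma)\big)+\big(|\alpha|+2n(\alpha)\big)-x(Y).$$
If $\alpha_1\leq2$, then $x(Y)$ is the number of crossings in the arc diagram of $Y$.
\end{thm}

Two finer problems are not solved here. We do not know whether, for a single triple $(\alpha,\beta,\gamma)$, the four orders agree exactly when $\Vabc$ has finitely many orbits. Nor do we classify the $\alpha$ for which only $\degleq$ and $\homleq$ are required to agree for all $\beta$, $\gamma$.

\subsection{History and related results}

In \cite{kks}, the theorem of \cite{ks} is extended so that $\alpha$ may vary, still subject to $\alpha_1\leq2$. The paper \cite{ks-boundary} treats the orders induced on Littlewood-Richardson tableaux, that is, on irreducible components. They agree if $\beta\backslash\gamma$ is a horizontal and vertical strip, and examples show that they differ in general. In particular, it is shown there that $\extleq$ and $\degleq$ differ in type $((4,2),(6,4,2),(4,2))$.

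\smallskip
Let $\CS_m^n$ be the category of pairs with $T^mU=0$ and $T^nV=0$. By \cite[Theorem~1]{schmidmeier}, it has finitely many indecomposables exactly under the last condition in Theorem~\ref{thm-second}. For representation finite algebras, Zwara \cite{zwara} proved that $\degleq$ and $\homleq$ agree, and that they agree with $\extleq$ if no indecomposable has self-extensions. In Section~\ref{sec-finite} we adapt his argument and prove the required vanishing. This method does not reach the infinite series in Theorem~\ref{thm-first}, since $\CS_3^n$ is wild for $n\geq8$.

\smallskip
The objects $\Phi Y$ are the analogues for $k[T]$ of valuated groups \cite{rw}, and they are the points of Spaltenstein varieties. In this setting, Melnikov \cite{melnikov} described the closure order for full flags and $T^2=0$. The partitions in Theorem~\ref{thm-first} also occur in the work of Fresse and Melnikov \cite{fm} on dense Borel orbits in orbital varieties. Our normal form and rank conditions for $\alpha_1=3$ resemble those for two flags and a line \cite{magyar}.

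\smallskip
Lemma~\ref{lem-symmetry} is an analogue of Crawley-Boevey's formula \cite{cb} for preprojective algebras; for the link between these algebras and $\CS$, see \cite{rz}. The extensions in Lemma~\ref{lem-tangent} correspond to tangent vectors of the rank schemes in \cite{riedtmann-zwara}. The families in Section~\ref{sec-examples} are versions of those of Birkhoff \cite{birkhoff} and Schmidmeier \cite{schmidmeier}. We use them in the manner of Carlson's example in \cite{riedtmann}; the family for $(4,2)$ has a counterpart for the preprojective algebra of type $\mathbb A_5$ \cite{gls}.

\subsection{Organization of this paper}

Section~\ref{sec-definitions} introduces filtered operators and their extensions. In Section~\ref{sec-orders} we transfer the orders to filtered operators and reduce the first three theorems to two statements. The first, that $\homleq$ implies $\moveleq$ in the cases listed, is proved in Section~\ref{sec-moves}. The second provides the counterexamples and is proved in Section~\ref{sec-examples}. Section~\ref{sec-dimension} contains the proof of Theorem~\ref{thm-dimension}.

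\section{Notation and definitions}\label{sec-definitions}

\subsection{Filtered operators}

\begin{defin}
A {\it filtered operator} is a finite dimensional $k[T]$-module $X$ with subspaces $X=X(0)\supset X(1)\supset\cdots$ such that $TX(i)\subset X(i+1)$ for all $i$, and $X(i)=0$ for large $i$. The {\it height} of $x\neq0$ is the largest $i$ with $x\in X(i)$. The {\it type} of $X$ is $(\alpha,d)$, where $X\cong N_\alpha$ and $d_i=\dim X(i)/X(i+1)$.
\end{defin}

Filtered operators, with the $k[T]$-maps which respect the filtrations, form a Krull-Remak-Schmidt category $\CF$. Submodules carry the induced filtration, so $\CF$ has kernels. A nilpotent operator $V$ is filtered by $V(i)=T^iV$.

For $m\leq n$, let $\CF_m^n$ be the full subcategory given by $T^mX=0$ and $X(n)=0$. It has the duality $X\mapsto X^*=\Hom_k(X,k)$, where $X^*(i)=X(n-i)^\perp$.

For $h\leq j$, the {\it picket} $J[h,j]$ has a basis $x,Tx,\ldots,T^{j-h}x$ of elements of heights $h,h+1,\ldots,j$. Thus $N_{(j)}=J[0,j-1]$, and
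\begin{equation}\label{eq-pickets}
\Hom(J[h,j],X)\cong X(h)\cap\Ker T^{j-h+1},\qquad \Hom(X,N_{(j)})\cong(X/X(j))^*.
\end{equation}
In the second formula, a linear form $\psi$ corresponds to $x\mapsto\sum_{l<j}\psi(T^lx)T^{j-1-l}$. This formula shows that a morphism from a subobject of $X$ to a nilpotent operator always extends to $X$.

\subsection{A symmetry for extensions}\label{sec-extensions}

A {\it conflation} is a sequence $0\to B\to W\to A\to0$ in $\CF$ which is exact on each step of the filtrations and which splits over $k[T]$. Then $W$ and $A\oplus B$ have the same type. The conflations make $\CF$ and each $\CF_m^n$ an exact category. We denote the extension groups by $E(A,B)$ and their dimensions by $e(A,B)$, and we call $X$ {\it rigid} if $E(X,X)=0$. The pull-back and the push-out of $\eta$ along $g$ are written $\eta g$ and $g\eta$.

\begin{lem}\label{lem-symmetry}
Let $X$, $X'$ have types $(\alpha,d)$, $(\alpha',d')$. Then $E(X,X')$ is dual to $E(X',X)$, and
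$$e(X,X')=[X,X']+[X',X]-\sum_id_id_i'-\sum_i\bar\alpha_i\bar\alpha_i'.$$
\end{lem}

\begin{proof}
Put $H=\Hom_k(X,X')$, let $H_s$ consist of the maps which send each $X(i)$ into $X'(i+s)$, and let $D(a)=Ta-aT$. Define $H'$, $H'_s$, $D'$ by exchanging $X$ and $X'$. After a filtered linear splitting has been chosen, the operator on an extension has the form $\left(\begin{smallmatrix}T&c\\0&T\end{smallmatrix}\right)$ with $c\in H_1$. The extension splits over $k[T]$ if and only if $c\in DH$. Hence
$$E(X,X')=(H_1\cap DH)/DH_0.$$
For the pairing $\tr(ab)$ between $H$ and $H'$ we have $H_1^\perp=H_0'$ and $H_0^\perp=H_1'$, and the adjoint of $D$ is $-D'$. Therefore
$$(H_1\cap DH)^\perp=H_0'+\Ker D',\qquad (DH_0)^\perp=D'^{-1}(H_1').$$
So the dual of $E(X,X')$ is $D'^{-1}(H_1')/(H_0'+\Ker D')$, which $D'$ maps isomorphically onto $E(X',X)$. Moreover,
$$e(X,X')=\dim H-\big(\dim H_0'+\dim\Ker D'-[X',X]\big)-\big(\dim H_0-[X,X']\big).$$
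Now use $\dim H_0+\dim H_0'=\dim H+\sum d_id_i'$ and $\dim\Ker D'=\sum\bar\alpha_i\bar\alpha_i'$.
\end{proof}

\begin{lem}\label{lem-frobenius}
The category $\CF_m^n$ is a Frobenius category. If $P$ is projective, then $[P,X]$ and $[X,P]$ depend only on the type of $X$.
\end{lem}

\begin{proof}
Consider the pickets $J[h,j]$ in $\CF_m^n$ with $h=0$, or $j=n-1$, or $j-h+1=m$. By (\ref{eq-pickets}) they represent the functors $\Ker T^l$ for $1\leq l\leq m$ and $X\mapsto X(h)$ for $h<n$. These functors are exact on conflations, and their dimensions depend only on the type. Each $X$ receives a map from a sum of such pickets which is onto on all the $X(h)$ and all the $\Ker T^l$. Such a map is a deflation. Finally, this set of pickets is stable under duality.
\end{proof}

We write $\Sigma$ for the cosyzygy. It permutes the nonprojective indecomposables in $\CF_m^n$.

\subsection{Arcs and poles}

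For $0\leq p<q<n$, the {\it arc} $A(p,q)$ has a basis $u,Tu$ of elements of heights $p,q$. For $0\leq p<n$, the {\it pole} $A(p,n)$ is spanned by an element $u$ of height $p$. These objects are the nonzero images under $\Phi$ of the indecomposables of $\CS_2^n$, as listed in \cite[Section~2.5]{ks}. By Lemma~\ref{lem-phi} below, they are the indecomposables of $\CF_2^n$. For $X\in\CF_m^n$ we have
\begin{equation}\label{eq-arcs}
\begin{aligned}
{}[A(p,q),X]&=r_{pq}(X),\\
[X,A(p,q)]&=\begin{cases}\dim X-s_{p+1,q+1}(X)&\text{if $q<n$,}\\ \dim X-s_{0,p+1}(X)&\text{if $q=n$.}\end{cases}
\end{aligned}
\end{equation}
For the second formula, note that a map to an arc has the form $x\mapsto\psi(Tx)u+\psi(x)Tu$, where the linear form $\psi$ vanishes on $X(q+1)+TX(p+1)+T^2X$; poles are similar.

We say that $A(p,q)$ and $A(p',q')$ {\it cross} if $p<p'<q<q'$ or $p'<p<q'<q$. The first formula gives
$$[A(p,q),A(p',q')]={\bf1}\{p\leq p',\,q\leq q'\}+{\bf1}\{p\leq q'<n\}.$$
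Inserting this in Lemma~\ref{lem-symmetry}, we obtain for arcs or poles $A$, $A'$:
\begin{equation}\label{eq-crossing}
e(A,A')=1\ \text{ if $A$ and $A'$ cross,}\qquad e(A,A')=0\ \text{ otherwise.}
\end{equation}

\section{Partial orders on filtered operators}\label{sec-orders}

The filtrations of type $(\alpha,d)$ on $N_\alpha$ form a projective variety $F_\alpha^d$, on which $\Aut N_\alpha$ acts. Its orbit closures define $\degleq$ for filtered operators. The other three orders are defined as before, with conflations in place of short exact sequences. For $Y,Z\in\CF_m^n$ it suffices to test $\homleq$ on objects of $\CF_m^n$, since each morphism $X\to Y$ factors through the quotient $X/(T^mX+X(n))$.

\subsection{Embeddings versus filtrations}

If $Y$ has type $(\alpha,\beta,\gamma)$, then $\Phi Y$ has type $(\alpha,d)$ with $d_i=\bar\beta_{i+1}-\bar\gamma_{i+1}$. In particular, $\beta$ and $d$ determine $\gamma$.

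\begin{lem}\label{lem-phi}
\begin{enumerate}
\item The functor $\Phi:\CS\to\CF$ is full. For $Y=(U\subset V)$ and $Y'=(U'\subset V')$ we have $[Y,Y']=[\Phi Y,\Phi Y']+\dim\Hom_{k[T]}(V/U,V')$.
\item Suppose $d_i=0$ for $i\geq n$. There are $\beta$, $\gamma$ with $\beta_1\leq n$ such that each filtered operator of type $(\alpha,d)$ is isomorphic to $\Phi Y$ for some $Y\in\Vabc$.
\item If $Y,Y'\in\Vabc$ and $\Phi Y\cong\Phi Y'$, then $Y\cong Y'$.
\end{enumerate}
\end{lem}

\begin{proof}
1. A morphism $\Phi Y\to\Phi Y'\subset V'$ extends to $V$ by (\ref{eq-pickets}). The maps annihilated by $\Phi$ are those which vanish on $U$.

2. Let $f:X\to V=\bigoplus_{j=1}^nN_{(j)}^{\dim X/X(j)}$ be given by bases of the spaces $\Hom(X,N_{(j)})$. If $x\notin X(j)$, then some component $X\to N_{(j)}$ does not vanish on $x$, so $f(x)\notin T^jV$. Thus $f$ is injective and $f^{-1}(T^jV)=X(j)$ for all $j$. The module $V$ depends only on $d$.

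3. Since $\Phi$ is full, it sends indecomposables with nonzero subspace to indecomposables, and it reflects isomorphisms between them. So $Y$ and $Y'$ have the same summands of this kind. The remaining summands have zero subspace and are determined by $\beta$.
\end{proof}

\begin{lem}\label{lem-transfer}
Let $Y,Z\in\Vabc$.
\begin{enumerate}
\item $Y\homleq Z$ if and only if $\Phi Y\homleq\Phi Z$.
\item $Y\degleq Z$ if and only if $\Phi Y\degleq\Phi Z$.
\item If $Y\extleq Z$, then $\Phi Y\extleq\Phi Z$.
\item If $\Phi Y\moveleq\Phi Z$, then $Y\moveleq Z$.
\end{enumerate}
\end{lem}

\begin{proof}
1. This follows from the first two parts of Lemma~\ref{lem-phi}.

2. Consider the pairs $(F,f)$, where $F\in F_\alpha^d$ and $f:(N_\alpha,F)\to N_\beta$ is a morphism. By (\ref{eq-pickets}) they form a vector bundle over $F_\alpha^d$. The variety $\Vabc$ is the open subset on which $f^{-1}(T^iN_\beta)=F(i)$ for all $i$. So the projection $\Vabc\to F_\alpha^d$ is continuous and open, and taking preimages commutes with taking closures. By Lemma~\ref{lem-phi}, the orbits in $\Vabc$ are the nonempty preimages of orbits.

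3. Along the chain from $Y$ to $Z$, the dimension of $\Ker T^j$ on each of $U$, $V$ and $V/U$ can only increase. Hence all terms have the same type, and in each short exact sequence the induced sequences of subspaces, of ambient spaces and of quotients split. The splitting for ambient spaces shows that $U\cap T^iV$ gives a left exact sequence, which is exact by dimension. So $\Phi$ turns these sequences into conflations.

4. Let $0\to X_1\to W\to X_2\to0$ define a move on $\Phi Z$. Write $Z=Z_0\oplus Z_1\oplus Z_2$, where for $i=1,2$ the summand $Z_i=(X_i\subset V_i)$ is indecomposable with $\Phi Z_i=X_i$. Extend $X_1\to V_1$ to $W$, and combine it with $W\to X_2\to V_2$ to obtain $f:W\to V_1\oplus V_2$.

Suppose $f(w)\in T^j(V_1\oplus V_2)$. The image of $w$ lies in $X_2(j)$, so $w=w'+x$ with $w'\in W(j)$ and $x\in X_1$. Then $x\in X_1\cap T^jV_1=X_1(j)$, so $w\in W(j)$. Thus $f$ is an embedding $M$ with $\Phi M=W$. It has the type of $Z_1\oplus Z_2$, and $0\to Z_1\to M\to Z_2\to0$ is exact and nonsplit. Hence every sequence of moves lifts, and by Lemma~\ref{lem-phi} the lifted sequence ends at $Y$.
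\end{proof}

\subsection{Defects}

For $Y,Z\in\CF_m^n$ of the same type, and $X\in\CF_m^n$, put
$$\delta(X)=[X,Z]-[X,Y],\qquad\delta'(X)=[Z,X]-[Y,X].$$
For a conflation $\eta:0\to B\to W\to A\to0$, we write $\delta_\eta$ and $\delta'_\eta$ for these functions of the pair $W$, $A\oplus B$. By the long exact sequences,
$$\delta_\eta(X)=\dim\eta\Hom(X,A),\qquad\delta'_\eta(X)=\dim\Hom(B,X)\eta.$$
In particular, pull-backs and push-outs do not increase $\delta_\eta$. If $Z'$ is obtained from $Z$ by a move, then $[Z',Z']\leq[Z',Z]<[Z,Z]$, so every sequence of moves terminates.

\begin{lem}\label{lem-shift}
The functions $\delta$ and $\delta'$ vanish on projectives, and $\delta'(\Sigma X)=\delta(X)$. Hence $\delta\geq0$ if and only if $\delta'\geq0$, and duality preserves $\homleq$.
\end{lem}

\begin{proof}
Let $0\to X\to P\to\Sigma X\to0$ be a conflation with $P$ injective. Applying $\Hom(Y,-)$ gives
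$$[Y,\Sigma X]-[X,Y]=[Y,P]+e(Y,X)-[Y,X]-[X,Y].$$
By Lemmata~\ref{lem-symmetry} and \ref{lem-frobenius}, the right hand side does not change if $Y$ is replaced by $Z$.
\end{proof}

The next lemma produces the extensions from which we will choose our moves.

\begin{lem}\label{lem-tangent}
Suppose $Y\homleq Z$ and $Y\not\cong Z$. Then $\delta(Z)>0$, and there is a nonzero $\eta\in E(Z,Z)$ such that $\delta_\eta(X)=0$ whenever $\delta(X)=0$.
\end{lem}

\begin{proof}
For the first claim we use an argument of Bongartz \cite{bongartz-auslander}. By duality, it suffices to show that $\delta'\geq0$ and $\delta'(Z)=0$ imply $Y\cong Z$. Let $f:Z^r\to Y$ be given by a basis of $\Hom(Z,Y)$, and let $C=\Ker f$. The image of $\Hom(Y,Z^r)$ in $\End Y$ has dimension
$$r[Y,Z]-[Y,C]\;\geq\;r[Z,Z]-[Z,C]\;=\;[Z,Y]\;\geq\;[Y,Y].$$
So $f$ splits. If $Y\neq0$, then $Y$ and $Z$ have a common nonzero summand. We cancel it and use induction.

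The objects $X$ with $\delta(X)=0$ are closed under sums and include the projectives. Among the deflations $\varphi:X\to Z$ with $\delta(X)=0$, choose one for which
$$N=\{\eta\in E(Z,Z):\eta\varphi=0\}$$
has least dimension. If $g:X'\to Z$ and $\delta(X')=0$, then $(\varphi,g)$ is another such deflation, so $Ng=0$. It remains to see that $N\neq0$. For $C=\Ker\varphi$, the sequence
$$0\to\Hom(Z,Z)\to\Hom(X,Z)\to\Hom(C,Z)\to N\to0$$
is exact, while $[C,Y]\geq[X,Y]-[Z,Y]$. Therefore
$$\dim N\;\geq\;[Z,Z]-[X,Y]+[C,Y]\;\geq\;\delta(Z)\;>\;0.\qedhere$$
\end{proof}

\subsection{Comparing the partial orders}

The following two results are proved in Sections~\ref{sec-moves} and \ref{sec-examples}.

\begin{thm}\label{thm-moves}
Let $Y,Z\in\CF_m^n$ have type $(\alpha,d)$. Then $Y\homleq Z$ implies $Y\moveleq Z$ in each of the following cases.
\begin{enumerate}
\item[\rm(a)] $\alpha$ is a hook.
\item[\rm(b)] $\alpha_1=3$ and $\alpha_2\leq2$.
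\item[\rm(c)] $\CS_m^n$ has finitely many indecomposables, up to isomorphism.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop-negative}
\begin{enumerate}
\item If the diagram of $\alpha$ contains $(4,2)$ or $(3,3,1)$, then $\extleq$ and $\degleq$ differ on some $F_\alpha^d$. For $\alpha=(4,2)$ and $\alpha=(3,3,1)$, this happens in $\CF_4^6$ and in $\CF_3^7$, respectively.
\item The orders $\degleq$ and $\homleq$ differ in $\CF_4^6$ and in $\CF_3^7$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm-first} and \ref{thm-second}]
By Lemma~\ref{lem-transfer} and (\ref{eq-implications}), the four orders agree on $\Vabc$ in the cases of Theorem~\ref{thm-moves}. Case (c) holds if $m\leq2$, or $n\leq5$, or $(m,n)=(3,6)$, by \cite[Theorem~1]{schmidmeier}.

This leaves $\alpha=(3,3)$, where at most six of the $d_i$ are nonzero. Fix a set $I$ of six indices containing the support of $d$. Deleting repeated steps of the filtration identifies the objects with $T^3=0$ and with all heights in $I$ with the objects of $\CF_3^6$. This equivalence preserves conflations, so case (c) applies again.

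Conversely, if $\alpha$ is not in the list of Theorem~\ref{thm-first}, then it contains $(4,2)$ or $(3,3,1)$. If $(m,n)$ is not in the list of Theorem~\ref{thm-second}, then $\CF_m^n$ contains $\CF_4^6$ or $\CF_3^7$. By Lemmata~\ref{lem-phi} and \ref{lem-transfer}, the examples of Proposition~\ref{prop-negative} give examples in $\CS$ with the same $\alpha$ and with $\beta_1\leq n$.
\end{proof}

Theorem~\ref{thm-third} now follows from Proposition~\ref{prop-hook}, Proposition~\ref{prop-ranks} and (\ref{eq-arcs}). If $\alpha_1\leq2$, its second part holds because the arcs and poles are the indecomposables of $\CF_2^n$.

\section{When is the hom order given by moves?}\label{sec-moves}

We treat the three cases of Theorem~\ref{thm-moves} in turn.

\subsection{Hooks}

Let $\alpha=(m,1,\ldots,1)$. We may assume $m\geq2$, since for $m=1$ the type determines the object. If $X$ has type $(\alpha,d)$, then $TX$ is cyclic, and its submodules are the $T^iX$ for $1\leq i\leq m$. The definitions give
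$$a_1<b_1\leq a_2<b_2\leq\cdots\leq a_{m-1}<b_{m-1}.$$

\begin{lem}\label{lem-hook}
The object $X$ is the sum of poles and of an indecomposable object $C$ which depends only on the intervals. The object $C$ has a basis with one element of height $j$ for each end point $j$ of an interval. In particular, $d$ and the intervals determine $X$.
\end{lem}

\begin{proof}
Choose $x$ with $T^{m-1}x\neq0$, and put $y_i=T^ix$, an element of height $b_i$. Choose $x_i\in X(a_i)$ with $Tx_i=y_i$; if $i>1$ and $a_i=b_{i-1}$, take $x_i=y_{i-1}$. Then $x_i$ has height $a_i$. The distinct elements among the $x_i$ and $y_i$ have distinct heights, so they form a basis, adapted to the filtration, of a subobject $C$. This describes $C$ in terms of the intervals.

We have $TC(j)=TX(j)$ for all $j$. So $C(j)+X(j+1)$ has a complement in $X(j)$ which lies in $\Ker T$. These complements form the poles.

If $C$ were decomposable, it would have a pole as a summand. A complement would have the same intervals as $C$ and hence would contain a copy of $C$, which is impossible.
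\end{proof}

\begin{prop}\label{prop-hook}
For $Y$, $Z$ of type $(\alpha,d)$, the following are equivalent: $Y\homleq Z$; each interval of $Y$ is contained in the corresponding interval of $Z$; and $Y\moveleq Z$.
\end{prop}

\begin{proof}
Note that $a_i\geq j$ means $T^{m-i}X(j)\neq0$, and that $b_i<j$ means $T^i(X(j)^\perp)\neq0$. Hence $b_i(X)=n-1-a_{m-i}(X^*)$. If $Y\homleq Z$, then (\ref{eq-pickets}) gives $\dim T^lY(j)\geq\dim T^lZ(j)$ for all $l$, $j$. So $a_i(Y)\geq a_i(Z)$, and dually $b_i(Y)\leq b_i(Z)$.

Now suppose that the intervals are contained as stated and that $Y\not\cong Z$. By Lemma~\ref{lem-hook} and duality, we may assume that $r=a_i(Y)>a_i(Z)$ for some $i$. Then $d_r>0$ and $a_i(Z)<r<b_i(Z)$. So $r$ is not an end point for $Z$, and $Z$ has a pole $ku$ of height $r$ as a summand.

With the notation of Lemma~\ref{lem-hook} for $Z$, change the operator by putting $Tu=y_i$. This gives a sequence $0\to C\to W\to ku\to0$, which is a conflation since $T(u-x_i)=0$. The modules $T^lZ$ for $l\geq1$ are unchanged, while $TZ(j)$ is replaced by $TZ(j)+T^iZ$ for $j\leq r$. So $a_i$ becomes $r$, and all other end points are unchanged. This is a move, and finitely many such moves lead to $Y$.

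Finally, $\moveleq$ implies $\homleq$.
\end{proof}

\subsection{One Jordan block of size three}

Here we work in $\CF_3^n$. Suppose $Y$ satisfies $\dim T^2Y=1$. Then $K=\Ker T^2$ has codimension one and lies in $\CF_2^n$. Let $h=h_Y$ be maximal with $Y(h)\not\subset K$. Choose $x\in Y(h)\setminus K$ and put $y=Tx\in K(h+1)$. For $B\in\CF_2^n$ define
$$L_Y(B)=\Hom(K,B)\,y+TB(h),\qquad\Psi_Y(B)=[K,B]+\dim B(h).$$
Both are additive in $B$, and $L_Y(B)$ is a submodule of $B$.

Let $X\in\CF_3^n$, and let $B$ be the kernel of $T^2$ on $X$. A morphism $Y\to X$ is a pair $(g,c)\in\Hom(K,B)\oplus X(h)$ with $g(y)=Tc$. Hence
\begin{equation}\label{eq-hom}
[Y,X]=\Psi_Y(B)+\dim X(h)/B(h)-\dim\big(L_Y(B)+TX(h)\big).
\end{equation}

\begin{lem}\label{lem-rigid-three}
If $Y\in\CF_3^n$ is indecomposable and $\dim T^2Y=1$, then $Y$ is rigid.
\end{lem}

\begin{proof}
Write $K=\bigoplus K_i$ as a sum of arcs and poles, and accordingly $y=\sum y_i$. Put $Q_i=K_i(h+1)/TK_i(h)$. If $K_i=A(p,q)$ has generator $u$, then $Q_i$ has basis $u$ if $h<p$, it has basis $Tu$ if $p<h<q<n$, and it is zero otherwise.

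Suppose $y_i\in TK_i(h)$. Subtracting an element of $K_i(h)$ from $x$, we can achieve $y_i=0$, and then $K_i$ is a proper summand of $Y$. Hence, for every decomposition of $K$, each $y_i$ has nonzero image in $Q_i$. It follows that $L_Y(K)=K(h+1)=K(h)$.

Suppose $K_i=A(p,q)$ and $K_j=A(p',q')$ satisfy $p<p'<q<q'$, and let $u$, $u'$ be their generators. If $p<h<p'$, consider the morphism $K_j\to K_i$ with $u'\mapsto Tu$. Otherwise consider the morphism $K_i\to K_j$ with $u\mapsto u'$. In either case it induces an isomorphism between $Q_i$ and $Q_j$. Using a multiple of it to change the decomposition of $K$, we can make the image of $y$ in $Q_i$ or in $Q_j$ vanish. This is a contradiction.

So no two summands of $K$ cross, and $e(K,K)=0$ by (\ref{eq-crossing}). Formula (\ref{eq-hom}) gives $[Y,Y]=[K,K]+1$. In passing from $K$ to $Y$, each of $\sum d_i^2$ and $\sum\bar\alpha_i^2$ increases by one. By Lemma~\ref{lem-symmetry}, $e(Y,Y)=e(K,K)=0$.
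\end{proof}

Although $\CF_3^n$ is wild for large $n$, arcs and poles suffice as test objects, provided they are used on both sides.

\begin{prop}\label{prop-ranks}
Let $Y,Z\in\CF_3^n$ have the same type, with $\dim T^2Y=1$. Then $Y\homleq Z$ if and only if $\delta(A)\geq0$ and $\delta'(A)\geq0$ for all arcs and poles $A$.
\end{prop}

\begin{proof}
The conditions are necessary by Lemma~\ref{lem-shift}. Assume that they hold. We will show that $\delta'\geq0$.

For $K\subset Y$ as above, we have $r_{i,i+1}(Y)=\dim K(i)=\dim Y(i)-{\bf1}\{i\leq h_Y\}$. Since $r_{i,i+1}(Y)\leq r_{i,i+1}(Z)$, it follows that $h_Z\leq h_Y$. Next, the kernel of $T:K(p)\to K/K(q)$ has dimension $r_{pq}(Y)$, so
$$s_{pq}(K)=\dim K(q)+\dim K(p)-r_{pq}(Y).$$
Together with (\ref{eq-arcs}), this gives
\begin{align*}
\Psi_Y(A(p,q))&=\dim Y+1-\dim Y(p+1)-\dim Y(q+1)+r_{p+1,q+1}(Y)\qquad(q<n),\\
\Psi_Y(A(p,n))&=1-\dim Y(p+1)+r_{0,p+1}(Y).
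\end{align*}
Hence $\Psi_Y(A)\leq\Psi_Z(A)$ for all arcs and poles $A$. We claim that
\begin{equation}\label{eq-L}
\dim\big(L_Y(B)+L_Z(B)\big)/L_Y(B)\;\leq\;\Psi_Z(B)-\Psi_Y(B)\qquad\text{for }B\in\CF_2^n.
\end{equation}
By additivity we may assume that $B$ is an arc or a pole. Then $B$ is uniserial, so the left hand side is either zero or $\dim L_Z(B)-\dim L_Y(B)$. The first case has just been settled. In the second case, (\ref{eq-L}) is the inequality $\delta'(B)\geq0$, by (\ref{eq-hom}).

Now let $X\in\CF_3^n$, and let $B$ be the kernel of $T^2$ on $X$. Choose a complement $C$ of $X(h_Y)+B(h_Z)$ in $X(h_Z)$, so that
$$\dim C=\dim X(h_Z)/B(h_Z)-\dim X(h_Y)/B(h_Y).$$
Since $TB(h_Z)\subset L_Z(B)$, the space $L_Z(B)+TX(h_Z)$ is contained in $L_Y(B)+TX(h_Y)+L_Z(B)+TC$. By (\ref{eq-L}), its dimension is at most
$$\dim\big(L_Y(B)+TX(h_Y)\big)+\Psi_Z(B)-\Psi_Y(B)+\dim C.$$
By (\ref{eq-hom}), this means that $[Y,X]\leq[Z,X]$.
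\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-moves}\,(b)]
Let $Y\homleq Z$ and $Y\not\cong Z$. Since sequences of moves terminate, it suffices to find a move from $Z$ to some $Z'$ with $Y\homleq Z'$.

Decompose $Z$ into indecomposables, and take $\eta$ as in Lemma~\ref{lem-tangent}. Replace $\eta$ by a nonzero component in some $E(Z_2,Z_1)$, and then by the last nonzero term in the sequence $\eta,T\eta,T^2\eta,\ldots$ We now have $T\eta=0$, and $\delta_\eta$ still vanishes wherever $\delta$ does. By Lemma~\ref{lem-shift}, $\delta'_\eta$ vanishes wherever $\delta'$ does.

All indecomposable summands of $Z$ are rigid, by Lemma~\ref{lem-rigid-three} and (\ref{eq-crossing}). So $Z_1$ and $Z_2$ are different summands, and $\eta$ defines a move from $Z$ to some $Z'$. As $\dim T^2Z=1$, at least one of $Z_1$, $Z_2$ is an arc or a pole.

Let $A$ be an arc or a pole. If $Z_1$ is an arc or a pole, then $\delta_\eta(A)\leq e(A,Z_1)\leq1$. Moreover, $\Hom(Z_1,A)$ is a cyclic $k[T]$-module, because $Z_1$ and $A$ are uniserial. Since $T\eta=0$, this gives $\delta'_\eta(A)\leq1$. If $Z_2$ is an arc or a pole, then dually $\delta'_\eta(A)\leq e(Z_2,A)\leq1$ and $\delta_\eta(A)\leq1$.

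In both cases we conclude that $\delta_\eta(A)\leq\delta(A)$ and $\delta'_\eta(A)\leq\delta'(A)$. So the pair $Y$, $Z'$ satisfies the conditions of Proposition~\ref{prop-ranks}.
\end{proof}

\subsection{The representation finite cases}\label{sec-finite}

Assume that $\CS_m^n$ has finitely many indecomposables. By Lemma~\ref{lem-phi}, so does $\CF_m^n$. We use two known results.

\begin{itemize}
\item Under our assumption, forgetting the grading gives a bijection from the graded indecomposables of $\CS_m^n$, up to shift, to the indecomposables of $\CS_m^n$ \cite[Theorem~5]{schmidmeier}. Here $T$ has degree one.
\item Consider a Hom-finite Krull-Remak-Schmidt triangulated category in which each indecomposable has nonzero maps to only finitely many indecomposables. Then the category has a Serre functor, and each infinite component of its Auslander-Reiten quiver is $\mathbb Z\Delta$ for a Dynkin diagram $\Delta$; see \cite{xz} and \cite[Sections~1, 2.2 and 4]{amiot}.
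\end{itemize}

\begin{lem}\label{lem-rigid-finite}
Every indecomposable object $X$ in $\CF_m^n$ is rigid.
\end{lem}

\begin{proof}
Consider the graded objects of $\CF_m^n$, in which $T$ has degree one and all steps of the filtration are graded subspaces. Denote the shift by $\langle i\rangle$ and the graded extension groups by $\widetilde E$. The proofs that $\CF_m^n$ is Frobenius and that $\Phi$ is full and dense apply to graded objects as well. So by the first result, $X$ has a grading and there are finitely many graded indecomposables up to shift. Hence the second result applies to the graded stable category.

We have $E(X,X)=\bigoplus_i\widetilde E(X,X\langle i\rangle)$, where in the proof of Lemma~\ref{lem-symmetry} the $i$-th summand is given by the maps $c$ of degree $i+1$. Such a map pairs with the maps $b$ of degree $-i-1$, and $D'b$ has degree $-i$. Thus the duality pairs the summands with indices $i$ and $-1-i$. If $X$ is not rigid, then both are nonzero for some $i\geq0$.

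Let $\prec$ be the transitive relation on the stable Auslander-Reiten quiver generated by the arrows and by $\tau M\prec M$. It is preserved by the shift. If $\widetilde E(X,X\langle j\rangle)\neq0$, then by Serre duality there is a nonzero stable map $X\langle j\rangle\to\tau X$. By local finiteness, it yields a path of irreducible maps, possibly of length zero. So $X\langle j\rangle\prec X$.

Consequently $X\langle j\rangle\prec X$ for all $j$ in the additive semigroup generated by $i$ and $-1-i$. This semigroup is infinite, so the component of $X$ is $\mathbb Z\Delta$. It also contains $0$, so $X\prec X$. This is impossible in $\mathbb Z\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-moves}\,(c)]
Let $Y\homleq Z$ and $Y\not\cong Z$. Following the idea of \cite{zwara}, choose a conflation
$$\eta:\quad0\longrightarrow Z\stackrel\iota\longrightarrow W\stackrel\rho\longrightarrow C\longrightarrow0$$
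with $\delta_\eta\leq\delta$ for which the sum of the values of $\delta_\eta$ on the indecomposables is maximal. After removing split summands, we may assume that $\rho$ is a radical morphism.

We claim that $\delta_\eta=\delta$. If not, apply Lemma~\ref{lem-tangent} to the pair $Y\oplus C$, $W$, whose defect is $\delta-\delta_\eta$. We obtain a nonzero subfunctor of $E(-,W)$ which vanishes wherever $\delta-\delta_\eta$ does. It has finite length, so it contains a simple subfunctor, generated by some $\zeta\in E(X,W)$ with $X$ indecomposable. On indecomposables, $\delta_\zeta$ is the characteristic function of $X$. Hence $\delta_\zeta\leq\delta-\delta_\eta$.

By Lemma~\ref{lem-shift}, $\delta'_\zeta$ is the characteristic function of $\Sigma X$. So the functor $\Hom(W,-)\zeta$ is simple, and therefore $\rho\zeta=0$. Write $\zeta=\iota\xi$ with $\xi\in E(X,Z)$. The subfunctor of $E(-,Z)$ generated by $\eta$ is the kernel of the push-out along $\iota$. So $(\eta,\xi)\in E(C\oplus X,Z)$ has defect $\delta_\eta+\delta_\zeta\leq\delta$. This contradicts the choice of $\eta$.

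Now $\delta_\eta(Z)=\delta(Z)>0$. So $\eta$ has a nonzero pull-back in $E(Z,Z)$, and this has a nonzero component $\eta'\in E(Z_2,Z_1)$, where $Z_1$, $Z_2$ belong to a decomposition of $Z$ into indecomposables. By Lemma~\ref{lem-rigid-finite} they are different summands. Thus $\eta'$ defines a move from $Z$ to some $Z'$, and $Y\homleq Z'$ since $\delta_{\eta'}\leq\delta$. Repeating this step, we reach $Y$.
\end{proof}

\section{Counterexamples via one-parameter families}\label{sec-examples}

We prove Proposition~\ref{prop-negative}. The same arguments apply to two families.

\subsection{The two families}

For $\lambda\neq0$, we define a filtered operator $M_\lambda$ by a basis $v_0,v_1,\ldots$ of a module $M$, where $M_\lambda(i)$ is spanned by the $v_j$ with $j\geq i$.

\smallskip\noindent{\bf (I)} Let $M=N_{(4,2)}$, with generators $x$, $y$ of orders $4$, $2$. The object $M_\lambda\in\CF_4^6$ is given by
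$$(v_0,\ldots,v_5)=(x,\ y,\ \lambda Tx-y,\ Ty,\ T^2x-Ty,\ T^3x).$$

\noindent{\bf (II)} Let $M=N_{(3,3,1)}$, with generators $x$, $y$, $z$ of orders $3$, $3$, $1$. The object $M_\lambda\in\CF_3^7$ is given by
$$(v_0,\ldots,v_6)=(x,\ y,\ Ty,\ Tx,\ z+Tx+Ty,\ T^2y,\ T^2x+\lambda T^2y).$$

Put $\kappa=\frac12(\sum d_i^2+\sum\bar\alpha_i^2)$ for the type of $M_\lambda$. Thus $\kappa=8$ in (I) and $\kappa=12$ in (II).

\begin{lem}\label{lem-family}
The $M_\lambda$ are indecomposable and pairwise nonisomorphic. Moreover, $[M_\lambda,M_\lambda]\leq\kappa+1$, and $[M_\lambda,M_\mu]\leq\kappa$ for $\lambda\neq\mu$.
\end{lem}

\begin{proof}
Let $f:M_\lambda\to M_\mu$ be a morphism.

(I) The space $\End_{k[T]}M$ has dimension $10$. Write $f(x)\equiv cx$ modulo $ky+TM$, and $f(y)\equiv c'y$ modulo $TM$. The condition on $f(v_4)$ gives $c=c'$, and the condition on $f(v_2)$ gives $\lambda c=\mu c'$.

(II) The space $\End_{k[T]}M$ has dimension $17$. The map $f$ induces an endomorphism $\bar f$ of $M/\Ker T^2=kx\oplus ky$, and a scalar $c$ on $\Ker T^2/TM=kz$. Since $f$ preserves $M_\lambda(1)$ and $M_\lambda(3)\cap TM$, which do not depend on $\lambda$, both $y$ and $x$ are eigenvectors of $\bar f$. The condition on $f(v_4)$ gives $\bar f(x+y)=c(x+y)$, so $\bar f=c$. The condition on $f(v_6)$ gives $\lambda c=\mu c$.

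We have found one linear condition in (I) and four independent ones in (II), together with the further condition $c=0$ if $\lambda\neq\mu$. This gives the bounds. In both cases $f-c$ is nilpotent, which gives the first assertion.
\end{proof}

\subsection{Degenerations which do not come from extensions}

\begin{proof}[Proof of Proposition~\ref{prop-negative}, part 1]
Take $\lambda=1$, and put $j=3$ in (I) and $j=5$ in (II). Then $Tv_{j-1}=v_{j+1}$ and $Tv_j=0$. So for each $s\in k$ we obtain a filtered operator $X_s$ from $M_1$ if we replace the $j$-th step by $k(v_j+sv_{j-1})+M_1(j+1)$. Note that $X_0=M_1$.

Let $g_\sigma$ be the automorphism of $M$ which multiplies $y$ by $1+\sigma T$ and fixes the other generators. It stabilizes each $M_1(i)$, it fixes $v_j$, and it sends $v_{j-1}$ to $v_{j-1}\pm\sigma v_j$. So each $X_s$ with $s\neq0$ has the form $g_\sigma X_1$, and hence $X_1\degleq X_0$. The two objects are not isomorphic, since $X_0(j)\subset TM$ while $X_1(j)\not\subset TM$. As $X_0$ is indecomposable, $X_1\extleq X_0$ fails.

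Now let $\alpha$ contain the Jordan type of $M$. Embed $M$ in $N_\alpha$ as a sum of submodules of the standard cyclic summands, and choose $l$ with $T^lN_\alpha\subset M$. Define filtrations $\widehat X_s$ on $N_\alpha$ by
$$\widehat X_s(i)=M+T^iN_\alpha\quad(i\leq l),\qquad\widehat X_s(l+i)=X_s(i)\quad(i\geq0).$$
Multiplication by $1+\sigma T$ on the summand containing $y$ extends $g_\sigma$ and stabilizes the first $l$ steps. Hence $\widehat X_1\degleq\widehat X_0$.

The functor $X\mapsto X(l)$ is additive and takes conflations to sequences which are exact on each step of the filtration. So $\widehat X_1\extleq\widehat X_0$ would give a chain of such sequences leading from $X_1$ to $X_0$. Since $X_0$ is indecomposable, each of these sequences would have a zero end term. Then $X_1\cong X_0$, a contradiction.
\end{proof}

\subsection{Hom relations which are not degenerations}

\begin{lem}\label{lem-carlson}
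For each of the two families there is a sum of pickets $P$, of the same type as $M_\lambda\oplus M_\mu$, such that $P\homleq M_\lambda\oplus M_\mu$ for all $\lambda,\mu\notin\{0,1\}$.
\end{lem}

\begin{proof}
We define $P$ and morphisms $M_\lambda\stackrel\iota\to P\stackrel\rho\to M_\lambda$. The subscript of a generator of $P$ is its height.

\smallskip
(I) Let $P=J[0,3]\oplus J[2,5]\oplus J[0,1]\oplus J[4,5]$, with generators $p_0,p_2,q_0,q_4$. Put
\begin{align*}
\iota:&\quad x\mapsto Tp_0+q_0+p_2,\qquad y\mapsto T^2p_0+\lambda Tq_0+q_4,\\
\rho:&\quad p_0\mapsto x,\qquad p_2\mapsto-v_2/\lambda,\qquad q_0\mapsto-y/\lambda,\qquad q_4\mapsto-v_4.
\end{align*}
The images of $v_2,\ldots,v_5$ under $\iota$ are
$$(\lambda-1)T^2p_0+\lambda Tp_2-q_4,\qquad T^3p_0+Tq_4,\qquad T^2p_2-Tq_4,\qquad T^3p_2.$$

(II) Let $P=J[0,2]\oplus J[1,3]\oplus J[3,5]\oplus J[4,6]\oplus J[0,0]\oplus J[6,6]$, with generators $p_0,p_1,p_3,p_4,q_0,q_6$. Put
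\begin{align*}
\iota:&\quad x\mapsto q_0+Tp_1+\lambda p_3+p_4,\qquad y\mapsto Tp_0-Tp_1-p_3,\qquad z\mapsto q_6-T^2p_0,\\
\rho:&\quad p_0\mapsto y+x/\lambda,\qquad p_1\mapsto y,\qquad p_3\mapsto v_3/\lambda,\qquad p_4\mapsto-v_4,\\
&\quad q_0\mapsto z,\qquad q_6\mapsto v_6/\lambda.
\end{align*}
The images of $v_2,\ldots,v_6$ under $\iota$ are
\begin{gather*}
T^2p_0-T^2p_1-Tp_3,\qquad T^2p_1+\lambda Tp_3+Tp_4,\\
(\lambda-1)Tp_3+Tp_4+q_6,\qquad-T^2p_3,\qquad T^2p_4.
\end{gather*}

In both cases $\iota(v_i)$ has height exactly $i$, the morphism $\rho$ is onto, $\rho\iota=0$, and $\dim P=2\dim M$. So $\iota$ is a kernel of $\rho$ in $\CF$, and $[X,P]\leq2[X,M_\lambda]$ for all $X$. Since $P$ does not depend on $\lambda$, we obtain
$$[X,P]\;\leq\;2\min\big\{[X,M_\lambda],[X,M_\mu]\big\}\;\leq\;[X,M_\lambda\oplus M_\mu].\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-negative}, part 2]
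Let $(\alpha,d)$ be the type of $P$, and put $g=\dim\Aut N_\alpha$. The orbit of a point $X$ in $F_\alpha^d$ has dimension $g-[X,X]$. By Lemma~\ref{lem-symmetry}, $0\leq e(P,P)=2[P,P]-8\kappa$. So the orbit of $P$ has dimension at most $g-4\kappa$.

By Lemma~\ref{lem-family}, for distinct $\lambda,\mu\notin\{0,1\}$ the orbit of $M_\lambda\oplus M_\mu$ has dimension at least $g-4\kappa-2$, and it determines $\{\lambda,\mu\}$. The union of these orbits therefore has dimension at least $g-4\kappa$. It does not meet the orbit of $P$, since $P$ has more than two indecomposable summands. It is too large to lie in the boundary of that orbit. So for some $\lambda$, $\mu$ the object $P$ does not degenerate to $M_\lambda\oplus M_\mu$, although $P\homleq M_\lambda\oplus M_\mu$.
\end{proof}

\section{Dimensions via extensions}\label{sec-dimension}

\begin{proof}[Proof of Theorem~\ref{thm-dimension}]
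By definition, $x(Y)=\frac12e(\Phi Y,\Phi Y)$. Lemmata~\ref{lem-phi} and \ref{lem-symmetry} give
$$[Y,Y]=x(Y)+\frac12\sum_i(\bar\beta_i-\bar\gamma_i)^2+\frac12\sum_i\bar\alpha_i^2+\sum_i\bar\beta_i\bar\gamma_i.$$
The stabilizer of $Y$ has dimension $[Y,Y]$, and the group has dimension $\sum\bar\alpha_i^2+\sum\bar\beta_i^2$. So the orbit has dimension
$$\frac12\sum_i\big(\bar\alpha_i^2+\bar\beta_i^2-\bar\gamma_i^2\big)-x(Y).$$
The formula follows, since $\sum\bar\lambda_i^2=|\lambda|+2n(\lambda)$ for each partition $\lambda$, and $|\beta|=|\alpha|+|\gamma|$. If $\alpha_1\leq2$, then $\Phi Y$ is the sum of the arcs and poles in the diagram of $Y$. By (\ref{eq-crossing}), each crossing contributes $2$ to $e(\Phi Y,\Phi Y)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{amiot} C.~Amiot, {\it On the structure of triangulated categories with finitely many indecomposables,} Bull. Soc. Math. France 135 (2007), 435--474.

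\bibitem{birkhoff} G.~Birkhoff, {\it Subgroups of abelian groups,} Proc. London Math. Soc. (2) 38 (1934), 385--401.

\bibitem{bongartz-auslander} K.~Bongartz, {\it A generalization of a theorem of M.~Auslander,} Bull. London Math. Soc. 21 (1989), 255--256.

\bibitem{bongartz} K.~Bongartz, {\it On degenerations and extensions of finite dimensional modules,} Adv. Math. 121 (1996), 245--287.

\bibitem{cb} W.~Crawley-Boevey, {\it On the exceptional fibres of Kleinian singularities,} Amer. J. Math. 122 (2000), 1027--1037.

\bibitem{fm} L.~Fresse and A.~Melnikov, {\it Smooth orbital varieties and orbital varieties with a dense $B$-orbit,} Int. Math. Res. Not. IMRN (2013).

\bibitem{gls} C.~Geiss, B.~Leclerc and J.~Schr\"oer, {\it Semicanonical bases and preprojective algebras,} Ann. Sci. \'Ecole Norm. Sup. (4) 38 (2005), 193--253.

\bibitem{kks} M.~Kaniecki, J.~Kosakowska and M.~Schmidmeier, {\it Operations on arc diagrams and degenerations for invariant subspaces of linear operators. Part II,} arXiv:1609.09042.

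\bibitem{ks} J.~Kosakowska and M.~Schmidmeier, {\it Operations on arc diagrams and degenerations for invariant subspaces of linear operators,} arXiv:1202.2813.

\bibitem{ks-boundary} J.~Kosakowska and M.~Schmidmeier, {\it The boundary of the irreducible components for invariant subspace varieties,} arXiv:1409.0174.

\bibitem{magyar} P.~Magyar, {\it Bruhat order for two flags and a line,} arXiv:math/0201104.

\bibitem{melnikov} A.~Melnikov, {\it Description of $B$-orbit closures of order 2 in upper-triangular matrices,} arXiv:math/0312290.

\bibitem{rw} F.~Richman and E.~A.~Walker, {\it Valuated groups,} J. Algebra 56 (1979), 145--167.

\bibitem{riedtmann} C.~Riedtmann, {\it Degenerations for representations of quivers with relations,} Ann. Sci. \'Ecole Norm. Sup. (4) 19 (1986), 275--301.

\bibitem{riedtmann-zwara} C.~Riedtmann and G.~Zwara, {\it Orbit closures and rank schemes,} Comment. Math. Helv. 88 (2013), 55--84.

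\bibitem{rz} C.~M.~Ringel and P.~Zhang, {\it From submodule categories to preprojective algebras,} Math. Z. 278 (2014), 55--73.

\bibitem{schmidmeier} M.~Schmidmeier, {\it Bounded submodules of modules,} J. Pure Appl. Algebra 203 (2005), 45--82; theorem numbers refer to arXiv:math/0408181.

\bibitem{xz} J.~Xiao and B.~Zhu, {\it Locally finite triangulated categories,} J. Algebra 290 (2005), 473--490.

\bibitem{zwara} G.~Zwara, {\it Degenerations for modules over representation-finite algebras,} Proc. Amer. Math. Soc. 127 (1999), 1313--1322.

\end{thebibliography}

\end{document}
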